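\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\Ta}{\mathbb{T}_\alpha}
\newcommand{\Tb}{\mathbb{T}_\beta}
\newcommand{\Tc}{\mathbb{T}_\gamma}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
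\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\HFred}{HF_{\mathrm{red}}}

\title[Invariance of Heegaard Floer homology]{Deformations of symmetric products and the invariance of Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that the
Heegaard Floer homology groups are invariants of a closed, oriented
three-manifold with a $\SpinC$ structure. The proof covers all versions of
the groups, over $\Z$ and with their module structures. A handleslide
becomes a translation in $(\C^*)^g$. A stabilization is treated by a
degeneration of the symmetric product in which nothing bubbles off. Neither
holomorphic triangles nor gluing across a neck are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented three-manifold $Y$ and a $\SpinC$ structure
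$\spinc$ on it. In~\cite{OS}, Ozsv\'ath and Szab\'o attached to this pair the
groups $\HFa$, $HF^-$, $HF^\infty$, $HF^+$ and $\HFred$. Their construction
starts from a pointed Heegaard diagram $(\Sigma,\alphas,\betas,z)$ of genus
$g$. The attaching circles determine tori $\Ta$ and $\Tb$ in
$\Sym^g(\Sigma)$. The groups are versions of the Floer homology of these
tori, in which a variable $U$ records how often a holomorphic strip meets
the hypersurface $z+\Sym^{g-1}(\Sigma)$. Our purpose is to give a short
proof of the main theorem of~\cite{OS}:

\begin{theorem}[Ozsv\'ath--Szab\'o]
\label{thm:Main}
Up to isomorphism of modules over
$\Z[U]\otimes_\Z\Lambda^*(H_1(Y;\Z)/\Tors)$, the groups $\HFa(Y,\spinc)$,
$HF^-(Y,\spinc)$, $HF^\infty(Y,\spinc)$, $HF^+(Y,\spinc)$ and
$\HFred(Y,\spinc)$ depend only on $Y$ and $\spinc$. They do not depend on
the Heegaard splitting, the attaching circles, the basepoint, or the
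complex structures.
\end{theorem}

As in~\cite{OS}, the diagrams are admissible and the signs come from one of
$2^{b_1(Y)}$ classes of orientation systems. The assertion is that the
classes for two diagrams can be matched so that corresponding groups are
isomorphic. Theorem~\ref{thm:Invariance} is a chain-level statement, which
includes weakly admissible diagrams.

Section~\ref{sec:Top} contains the topological preliminaries. In
Section~\ref{sec:Analysis} we recall monotone Floer theory, and deduce that
the Floer complex survives any symplectic deformation which is monotone at
its two ends. In Section~\ref{sec:Groups} we put the Heegaard Floer complex
in this framework, and see that isotopies and changes of complex structure
are deformations. Section~\ref{sec:Slides} shows that a handleslide is a
deformation too. Stabilization is treated in Section~\ref{sec:Stab}, and the
proof is assembled in Section~\ref{sec:Conclusion}.

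\subsection{On the proof}
Two observations replace the two hard steps of the usual argument.

The first is that $\Sym^2(\C-\{0,1\})=(\C^*)^2$. For a suitable complex
structure on $\Sigma$, the tori before and after a handleslide are close to
two orbits of the compact torus in $(\C^*)^g$, and one can be translated to
the other.

The second concerns the connected sum of $\Sigma$ with an elliptic curve
$E$. When the neck is pinched, a strip in the symmetric product normally
sheds spheres in $\Sym^2(E)$, which must then be glued back. We regard the
symmetric product instead as the space of line bundles with a section, and
take the limit of \emph{that} space. The limit maps to $E$, and away from
one fibre it is a smooth product with fibre $\Sym^g(\Sigma)$. Strips have
degree zero over $E$, so they stay away from the bad fibre. Stabilization is
then a small perturbation of a product.

\subsection{Earlier work}
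In~\cite{OS}, handleslides are treated with holomorphic triangles and
rectangles, and stabilization with a gluing theorem. Lipshitz's cylindrical
reformulation~\cite{Lipshitz} shortens several steps, but keeps both the
triangles and the gluing. Later treatments, such as~\cite{JTZ}, use the
same tools. The combinatorial proof of~\cite{OSS} concerns $\HFa$ only.

The closest predecessor of this paper is Perutz's~\cite{Perutz}. We take
from him the use of smoothed K\"ahler forms, and the idea of realizing a
handleslide by a Lagrangian isotopy. His isotopy is built from a symplectic
sum decomposition of the symmetric product, and requires a perturbation of
the K\"ahler class. Ours is explicit and needs no such perturbation. He
does not treat stabilization.

Several other ingredients are borrowed. The link between admissibility and
area forms is in~\cite{OS}, and its reading as monotonicity is
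in~\cite{Lekili,Auroux}. Symmetric products of punctured spheres are
familiar from mirror symmetry~\cite{LP}. The way we plant a flat form in a
K\"ahler manifold is modelled on arguments about rational
convexity~\cite{DS}. The family in Section~\ref{sec:Stab} is the standard
one of Brill--Noether theory~\cite{ACGH,EH}. What appears to be new is the
use of these models in Sections~\ref{sec:Slides} and~\ref{sec:Stab}.

We take the definitions from~\cite{OS}, but none of its results. Besides
classical topology and the theory of algebraic curves, we quote standard
monotone Floer theory (Theorem~\ref{thm:Floer}), an index formula
(Equation~\eqref{eq:Index}), Varouchas's smoothing lemma and Bishop's
compactness theorem. Each is stated where it is used.

\section{Topological preliminaries}
\label{sec:Top}

\subsection{Heegaard diagrams}
Let $\cH=(\Sigma,\alphas,\betas,z)$ be a pointed Heegaard diagram for $Y$,
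of genus $g\geq1$, with $\Sigma\subset Y$. The curves are transverse, except
in the course of an isotopy. The components of their complement are the
\emph{regions}. A \emph{handleslide} replaces $\beta_1$ by a curve
$\gamma_1$ which, together with $\beta_1$ and $\beta_2$, bounds a pair of
pants disjoint from the other $\beta_i$; and similarly for the $\alphas$.
An isotopy or handleslide is \emph{pointed} if it avoids $z$.

We use two classical facts~\cite{Reidemeister,Singer,Johannson}. Any two
Heegaard splittings of $Y$ become isotopic after stabilizations. Any two
systems of attaching circles for a handlebody differ by isotopies and
handleslides.

The latter moves can be taken to be pointed; we repeat the argument
of~\cite[Section 7]{OS}. A pair of pants can be isotoped off $z$, so it is
enough to consider an isotopy carrying $\beta_1$ across $z$ to a parallel
curve $\beta_1'$. Surgery along $\beta_2,\dots,\beta_g$ gives a torus, which
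$\beta_1$ and $\beta_1'$ cut into two annuli. Sweep $\beta_1$ across the
annulus which misses $z$. Each passage over a surgery disk is a pointed
handleslide.

\subsection{Symmetric products}
A complex structure $j$ on $\Sigma$ makes $M=\Sym^g(\Sigma)$ a complex
manifold, with complex structure $\Sym^g(j)$. Put
$V_q=q+\Sym^{g-1}(\Sigma)$ and $V=V_z$. A path in $M$ traces out a
one-chain in $\Sigma$, and this identifies $\pi_1(M)$ with $H_1(\Sigma)$.
The class $c_1(M)-\PD[V]$ is pulled back from the Jacobian, so it vanishes
on spheres. See~\cite{Macdonald} for these facts.

\begin{lemma}[Varouchas~\cite{Varouchas}; see {\cite[Section 7]{Perutz}}]
\label{lem:Smooth}
Let $T$ be a closed $(1,1)$-current on a compact complex manifold, with
continuous, strictly plurisubharmonic local potentials. Suppose $T$ is
smooth near a closed set $K$. Then there is a continuous function $\chi$,
vanishing near $K$, such that $T+dd^c\chi$ is a smooth K\"ahler form.
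\end{lemma}

Given an area form $\eta$ on $\Sigma$, consider the current
$\hat\eta=\int_\Sigma[V_q]\,\eta(q)$. If $\eta=dd^ch$ near the points of a
divisor, then $\sum h(x_i)$ is a local potential for $\hat\eta$ near that
divisor. It is continuous and strictly plurisubharmonic. Off the diagonal,
$\hat\eta$ is the smooth product form. Suppose $\eta$ has total area one. A
\emph{Heegaard form} for $\eta$ is a K\"ahler form $\omega=\hat\eta+dd^c\chi$
with $\chi=0$ near $\Ta\cup\Tb$. Such forms exist by Lemma~\ref{lem:Smooth}.
They represent $\PD[V]$, and they make both tori Lagrangian.

\subsection{Paths and $\SpinC$ structures}
\label{subsec:Paths}
Choose a Morse function and a gradient-like vector field which induce
$\cH$. The trace of a path from $\Tb$ to $\Ta$ is a one-chain in $\Sigma$.
Extend it along flow lines to the critical points of index one and two, and
add the flow line through $z$. Up to sign, the boundary of the resulting
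chain is $\sum(-1)^{\mathrm{ind}\,p}p$, summed over the critical points.
Turaev~\cite{Turaev1,Turaev2} attaches a $\SpinC$ structure to such a chain,
by removing the zeros of the vector field in a neighborhood of it. This
construction is equivariant for $H_1(Y)\cong H^2(Y)$, and its result is
unchanged if the field and the chain are altered inside a ball.

The components of the space of paths form a torsor over
$H_1(\Sigma)/\langle\alphas,\betas\rangle=H_1(Y)$. So they correspond
bijectively to $\SpinC$ structures. Let $\Omega_\spinc$ be the component
for $\spinc$. Its constant paths are the points $\x\in\Ta\cap\Tb$ with
$s_z(\x)=\spinc$, in the notation of~\cite{OS}.

Let $\phi$ be a loop in $\Omega_\spinc$, or a strip joining two constant
paths. Its \emph{domain} $\cD(\phi)$ is the two-chain which has
multiplicity $n_q(\phi)=\phi\cdot V_q$ on the region containing $q$. The
boundary of $\cD(\phi)$ is the trace of the boundary of $\phi$. By the
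definition of $\hat\eta$, any Heegaard form satisfies
\begin{equation}
\label{eq:Area}
\omega(\phi)=\eta(\cD(\phi)).
\end{equation}
A \emph{periodic domain} is a combination $\cP$ of regions which has
multiplicity zero at $z$, and whose boundary is a sum of attaching circles.
Capping off identifies the group of periodic domains with $H_2(Y)$. If
$\phi$ is a loop, then $\cP=\cD(\phi)-n_z(\phi)[\Sigma]$ is periodic, and
the Maslov index of $\phi$ is
\begin{equation}
\label{eq:Index}
\mu(\phi)=\langle c_1(\spinc),\cP\rangle+2n_z(\phi).
\end{equation}
If $b_1(Y)=0$, this is the statement about $c_1(M)$ above. In general it is
a direct index computation, for which we refer
to~\cite[Section 4]{Lipshitz}. It is stated there for loops based at a
constant path. But both sides are unchanged by pointed isotopies, and
dragging the $\betas$ along a path makes that path constant. (Genus one
reduces to genus two by the embedding of Subsection~\ref{subsec:Family},
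which does not use the formula.) We need~\eqref{eq:Index} only because
admissibility is defined using $c_1$ rather than $\mu$.

\subsection{Admissibility}
The diagram $\cH$ is \emph{strongly admissible} for $\spinc$ if every
non-zero periodic domain with $\langle c_1(\spinc),\cP\rangle=2n\geq0$ has a
multiplicity greater than $n$. It is \emph{weakly admissible} if this holds
for $n=0$. For $r\in\R$, call an area form $\eta$ of total area one
\emph{$r$-balanced} if
\[
\eta(\cP)=r\,\langle c_1(\spinc),\cP\rangle
\]
for all periodic domains $\cP$. Let $R(\cH)$ be the set of $r$ for which
such a form exists.

\begin{lemma}
\label{lem:Admissible}
\begin{enumerate}
\item $\cH$ is strongly admissible if and only if $\frac12\in R(\cH)$, and
weakly admissible if and only if $R(\cH)\neq\emptyset$.
\item $R(\cH)$ is open.
\item For each $r$, a pointed isotopy of $\cH$ arranges that $r\in R(\cH)$.
\end{enumerate}
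\end{lemma}

\begin{proof}
The areas of the regions can be any positive numbers. By the separating
hyperplane theorem, a rational subspace of $\R^m$ is orthogonal to a vector
with positive entries if and only if each of its non-zero integer vectors
has entries of both signs. Apply this to the span of the chains
$\cP-\frac12\langle c_1(\spinc),\cP\rangle[\Sigma]$ in the strong case, and
to the span of the $\cP$ with $\langle c_1(\spinc),\cP\rangle=0$ in the weak
case. This gives (1). Part (2) holds because a basis of periodic domains
and $[\Sigma]$ are linearly independent, so their areas can be varied
independently.

For (3), fix $\eta$. A periodic domain is determined by the class in
$H_1(\Sigma)$ of the $\beta$-part of its boundary. So the homomorphism
$\eta(\cP)-r\langle c_1(\spinc),\cP\rangle$ is the integral over this part
of a closed one-form, which we may take to vanish near $z$. Moving the
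$\betas$ by the dual symplectic vector field, for time $1$ or $-1$, cancels
the homomorphism. A small Hamiltonian isotopy restores transversality.
\end{proof}

\section{Analytical aspects}
\label{sec:Analysis}

In this section we recall the Floer theory that we need, and then show that
it is insensitive to deformations.

\subsection{Configurations}

\begin{defn}
A \emph{configuration} $\cX=(M,\omega,V,L_0,L_1,\Omega)$ consists of
\begin{itemize}
\item a closed symplectic manifold $(M,\omega)$ with Abelian fundamental
group;
\item a closed symplectic submanifold $V$ of codimension two, such that
$\omega$, $c_1(M)$ and $\PD[V]$ agree on $\pi_2(M)$;
\item Lagrangian tori $L_0,L_1\subset M-V$ whose fundamental groups inject
into $\pi_1(M)$;
\item a component $\Omega$ of the space of paths from $L_0$ to $L_1$.
\end{itemize}
Write $n$ for the intersection number with $V$. We call $\cX$
\emph{$r$-balanced} if $\omega=r\mu+(1-2r)n$ on $\pi_1(\Omega)$, and
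\emph{monotone} if it is $\frac12$-balanced.
\end{defn}

Taking boundaries maps $\pi_1(\Omega)$ onto the group
\[
G=\{(a_0,a_1)\in H_1(L_0)\oplus H_1(L_1)\mid a_0=a_1\text{ in }H_1(M)\},
\]
and the kernel is the image of $\pi_2(M)$. Put $\Lambda=\Z[G][U]$ and
$\widehat\Lambda=\Z[G][[U]]$.

A \emph{deformation} is a smooth family of configurations
$(M,\omega_t,V,L_{0,t},L_{1,t},\Omega_t)$, $t\in[0,1]$, with $[\omega_t]$
constant. No balancing or transversality is required. A deformation
identifies the groups $G$ at its two ends.

\subsection{The Floer complex}
Let $\cX$ be $r$-balanced, with $L_0$ transverse to $L_1$. We use paths
$J=\{J_s\}_{s\in[0,1]}$ of $\omega$-tame almost-complex structures which
preserve $TV$. A path is \emph{regular} if all holomorphic strips in
$\Omega$ of index at most one are cut out transversally. Lift each constant
path $\x\in\Omega$ to the $G$-cover of $\Omega$; then every strip $u$ has a
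class $[u]\in G$. Spin structures on the tori give each strip of index one
a sign $\epsilon(u)$. Let $C(\cX)$ be the free $\widehat\Lambda$-module on
the constant paths, with
\[
\partial\x=\sum_\y\sum_u\epsilon(u)\,[u]\,U^{n(u)}\,\y ,
\]
where $u$ runs over the holomorphic strips of index one from $\x$ to $\y$,
modulo translation. The function $\mu-2n$ defines a relative grading, in
which $U$ has degree $-2$.

A change of spin structures multiplies $[u]$ by $\chi([u])$, for a character
$\chi\colon G\to\{\pm1\}$, up to the signs of the generators. We write
$C\simeq C'$ if the complexes are chain homotopy equivalent, respecting
relative gradings, after one of them is twisted by such a character.

Finally, let $w(L_i)$ be the signed number of holomorphic disks of Maslov
index two with boundary on $L_i$ through a generic point, for a generic
tame almost-complex structure. This number is unchanged by deformations.

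\begin{theorem}[Floer, Oh]
\label{thm:Floer}
Let $\cX$ be as above.
\begin{enumerate}
\item Any $J$ can be made regular by a small perturbation supported in any
given neighborhood of $L_0\cap L_1$. For regular $J$ the differential is
defined over $\widehat\Lambda$, and over $\Lambda$ if $\cX$ is monotone.
\item Suppose $w(L_0)=w(L_1)=0$. Then $\partial^2=0$. Up to $\simeq$, the
complex is independent of $J$ and is unchanged by Hamiltonian isotopies of
$L_0$ and $L_1$ in $M-V$. In the monotone case this holds over $\Lambda$.
\item Suppose $\cX$ is monotone and $J$ is regular. Then every tame path
$J'$ sufficiently $C^\infty$-close to $J$ is regular, whether or not it
preserves $TV$. Its strips of index one correspond bijectively to those of
$J$. Corresponding strips are uniformly close and have the same sign.
\end{enumerate}
\end{theorem}

This is standard monotone Floer theory~\cite{Floer,Oh,FHS}, with signs as
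in~\cite{FOOO,Seidel}. We recall why it applies with the weights $[u]$ and
$U^{n(u)}$. These are additive homotopy invariants, so they can be inserted
in all the usual identities. The tame structures preserving $TV$ form a
contractible space, which is convex after a Cayley transform. For such
structures, and Hamiltonians vanishing near $V$, positivity of
intersections~\cite[Section 7]{CM} gives $n\geq0$ for strips and
continuation solutions. Every strip passes near $L_0\cap L_1$, so
perturbations there suffice for transversality. The balancing condition
bounds the energy in terms of $\mu$ and $n$, and in terms of $\mu$ alone in
the monotone case.

Every disk with boundary on $L_i$ is homotopic to a sphere, so every bubble
carries index at least two. Counting dimensions therefore excludes bubbles
from all the moduli spaces involved, with one exception. This is a disk
attached to a constant strip, and it contributes $\pm(w(L_0)-w(L_1))U$ to
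$\partial^2$. Part (3) is Gromov compactness together with the implicit
function theorem.

\subsection{Deformations}

\begin{lemma}
\label{lem:Moser}
Let $V\subset(M,\omega)$ be a closed symplectic submanifold. Any one-form
$\lambda$ can be changed by an exact form, depending linearly on $\lambda$
and smoothly on $\omega$, so that its dual vector field is tangent to $V$.
Consequently, if $\omega_t$ are cohomologous symplectic forms for which $V$
is symplectic, there is an isotopy $\psi_t$ preserving $V$ with
$\psi_t^*\omega_t=\omega_0$.
\end{lemma}

\begin{proof}
The dual field is tangent to $V$ exactly when the one-form vanishes on the
symplectic normal bundle of $V$. Subtract $df$, where $f$ vanishes on $V$
and $df=\lambda$ on that bundle. Using the corrected primitives of
$\dot\omega_t$ in Moser's argument gives $\psi_t$.
\end{proof}

\begin{prop}
\label{prop:Deform}
Suppose that $\cX$ and $\cX'$ are joined by a deformation. Suppose that both
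are $r$-balanced and have transverse tori, with $w=0$. Then
$C(\cX)\simeq C(\cX')$ over $\widehat\Lambda$, and over $\Lambda$ if
$r=\frac12$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Moser} we may assume that $\omega_t$ is constant. Let
$f_i(t)\in H^1(L_i;\R)$ be the flux of the Lagrangian isotopy of $L_i$ up to
time $t$; its value on a loop is the area which that loop sweeps out. During
the deformation, the area of a loop in $\Omega$ with boundary $(a_0,a_1)$
changes by
\[
\langle f_1(1),a_1\rangle-\langle f_0(1),a_0\rangle ,
\]
while $\mu$ and $n$ do not change. Both ends are $r$-balanced, so this
expression vanishes on $G$. Hence $f_0(1)$ and $f_1(1)$ are the restrictions
of a single class $\xi\in H^1(M;\R)$. Since $H^1(M;\R)\to H^1(L_i;\R)$ is
onto, we can choose paths $\xi_i(t)$ from $0$ to $\xi$ which restrict to
$f_i(t)$.

Represent the classes $\zeta\in H^1(M;\R)$ linearly by closed forms whose
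dual fields are tangent to $V$. Let $\Psi_\zeta$ be the resulting time-one
flow, which preserves $V$ and has flux $\zeta$. By Stokes' theorem, the
Lagrangian isotopy $\Psi_{\xi_i(t)}^{-1}(L_{i,t})$ has flux
$f_i(t)-\xi_i(t)|_{L_i}=0$ up to each time $t$. It avoids $V$, so it is
induced by a Hamiltonian isotopy of $M-V$. The two isotopies end at
$\Psi_\xi^{-1}(L_{0,1})$ and $\Psi_\xi^{-1}(L_{1,1})$, and $\Psi_\xi$
identifies this pair with the pair in $\cX'$. The paths $\xi_0$ and $\xi_1$
are homotopic, so it also identifies the chosen components of the path
spaces. Now apply Theorem~\ref{thm:Floer}(2).
\end{proof}

\section{The Floer homology groups}
\label{sec:Groups}

A diagram $\cH$, a complex structure $j$ and a Heegaard form $\omega$ give a
configuration
\[
\cX(\cH,\spinc)=(\Sym^g(\Sigma),\omega,V,\Tb,\Ta,\Omega_\spinc).
\]
Its group $G$ is the intersection of the spans of the $\alphas$ and the
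$\betas$ in $H_1(\Sigma)$, which is $H_2(Y)$. By~\eqref{eq:Area}
and~\eqref{eq:Index}, the configuration is $r$-balanced if $\eta$ is.

\subsection{Isotopies and complex structures}

\begin{lemma}
\label{lem:Isotopy}
Up to deformation, $\cX(\cH,\spinc)$ is independent of $j$, $\eta$ and
$\omega$, and is unchanged by pointed isotopies.
\end{lemma}

\begin{proof}
For fixed $j$, the segment between two Heegaard forms is a deformation.
During an isotopy the tori stay in a compact set disjoint from the diagonal.
By Lemma~\ref{lem:Smooth}, one form then makes all of them Lagrangian.

Let $j_t$ be a path of complex structures. Choose local holomorphic
coordinates depending smoothly on $t$. Their elementary symmetric functions
make the spaces $\Sym^g(\Sigma,j_t)$ into a smooth bundle over $[0,1]$, in
which the hypersurfaces $V$ form a subbundle. Trivialize it so that $V$ is
constant, and so that the trivialization is the identity near the tori. If
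$t'$ is near $t$, a Heegaard form for $j_t$ tames $\Sym^g(j_{t'})$. The
segment joining it to a Heegaard form for $j_{t'}$ is then a deformation.

In each case the chains of Subsection~\ref{subsec:Paths} vary continuously,
so $\Omega_\spinc$ is carried to $\Omega_\spinc$.
\end{proof}

\subsection{Degenerate disks}

\begin{lemma}
\label{lem:NoDisks}
$w(\Ta)=w(\Tb)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Isotopy} we may choose $j$ freely. Realize $\Sigma$ as the
double of a planar domain with $g+1$ boundary circles, of which $g$ are the
$\alphas$. The holomorphic one-forms on $\Sigma$ which are real along these
circles form a real vector space of dimension $g$. Such a form has an even
number of zeros on each circle, and $2g-2$ zeros in all if it is non-zero.
So it cannot vanish at a point of every $\alpha_i$; this count is classical
in the theory of real curves~\cite{GH}.

It follows that the induced holomorphic one-forms on $M$ span the cotangent
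space at each point of $\Ta$. They are real on $\Ta$, so they pull back to
zero on any holomorphic disk with boundary on $\Ta$, as they do on any
holomorphic sphere. Hence every such disk, and every such sphere which meets
$\Ta$, is constant. By Gromov compactness there are no disks of index two
for any nearby almost-complex structure. The same argument applies to $\Tb$.
\end{proof}

\subsection{The chain complexes}
Ozsv\'ath and Szab\'o use generic \emph{nearly symmetric} paths $J_s$. Such
a path agrees with $\Sym^g(j)$ on an open set $O$, whose closure misses the
tori, and it is tamed by $\hat\eta_0$ outside $O$, for some area form
$\eta_0$. The set $O$ contains the diagonal, and it contains $V_{z_i}$ for a
point $z_i$ in each region. We take $z$ to be one of the $z_i$.

\begin{lemma}
\label{lem:Nearly}
For every $r\in R(\cH)$, a nearly symmetric path is tamed by a Heegaard form
for an $r$-balanced area form.
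\end{lemma}

\begin{proof}
Let $\eta$ be the sum of $\delta\eta_0$, for small $\delta>0$, and of
non-negative forms supported close to the $z_i$. We can give the regions
any positive areas in this way, so we can make $\eta$ $r$-balanced. Outside
$O$ we have $\hat\eta=\delta\hat\eta_0$. Smooth $\hat\eta$ inside $O$.
\end{proof}

So for a weakly admissible diagram and a regular nearly symmetric path we
have a complex $C(\cH,\spinc)$ over $\widehat\Lambda$. It equals
$C(\cX(\cH,\spinc))$ for a suitable $r$-balanced form, for \emph{every}
$r\in R(\cH)$. If $\cH$ is strongly admissible, it is defined over
$\Lambda$.

The complexes of~\cite{OS} are obtained from this one by changing
coefficients. The signs $\epsilon(u)$ form a coherent orientation system in
the sense of~\cite{OS} (compare~\cite{AM}). The equivalence classes of such
systems are its twists by the characters $\chi\colon G\to\{\pm1\}$. Fix
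$\chi$, and let $C_\chi$ be the result of substituting $\chi(h)$ for each
$h\in G$. Writing $[\x,i]$ for $U^{-i}\x$, we have
\[
CF^\infty=U^{-1}\text{-localization of }C_\chi,\qquad CF^-=UC_\chi,
\]
\[
CF^+=CF^\infty/CF^-,\qquad \widehat{CF}=C_\chi/UC_\chi .
\]
Here $CF^\infty$ means $C_\chi[U^{-1}]$. The last two complexes are
unaffected by completion, so they are defined for weakly admissible
diagrams. The group $\HFred$ is $HF^+/U^dHF^+$ for large $d$.

Given $\zeta\in\Hom(G,\Z)=H_1(Y;\Z)/\Tors$, substitute instead
$\chi(h)(1+\zeta(h)\varepsilon)$ for $h$, where $\varepsilon^2=0$. The
differential becomes $\partial+\varepsilon A_\zeta$, where $A_\zeta$ counts
each strip with the extra weight $\zeta([u])$. This is the operator by which
$\zeta$ acts in~\cite{OS}. Thus the action of $\zeta$ is the connecting
homomorphism of
\begin{equation}
\label{eq:Action}
0\longrightarrow CF\stackrel{\varepsilon}{\longrightarrow}CF[\varepsilon]
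\longrightarrow CF\longrightarrow0 ,
\end{equation}
where $CF$ is any of the four complexes.

\section{Handleslide invariance}
\label{sec:Slides}

Our goal in this section is the following.

\begin{theorem}
\label{thm:Slide}
If $\cH$ and $\cH'$ differ by a pointed handleslide, then $\cX(\cH,\spinc)$
and $\cX(\cH',\spinc)$ are joined by a deformation.
\end{theorem}

The roles of the $\alphas$ and the $\betas$ are symmetric, so suppose the
slide replaces $\beta_1$ by $\gamma_1$. Let
$\Tc=\gamma_1\times\beta_2\times\dots\times\beta_g$.

\begin{lemma}
\label{lem:Slide}
There are a complex structure $j$, and a symplectic form $\omega'$ in the
class $\PD[V]$ which tames $\Sym^g(j)$, for which $\Tb$ and $\Tc$ are joined
by a Lagrangian isotopy. The isotopy takes place in
$\Sym^2(P)\times\beta_3\times\dots\times\beta_g$, where $P\subset\Sigma-z$
is a neighborhood of the pair of pants.
\end{lemma}

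\begin{proof}
\emph{A flat model.} Let $Q=\C-\{0,1\}$. A monic quadratic polynomial is
determined by its values at $0$ and $1$. So the functions
\[
w_1=x_1x_2,\qquad w_2=(1-x_1)(1-x_2),\qquad w_k=x_k\quad(k\geq3)
\]
identify $S=\Sym^2(Q)\times(\C^*)^{g-2}$ with $(\C^*)^g$. Write
$w_k=e^{\rho_k+i\theta_k}$. The flat K\"ahler form
$\kappa=\sum d\rho_k\wedge d\theta_k$ is a positive multiple of
$dd^c|\rho|^2$.

In $Q$, take $\beta_1=\{|x|=\varepsilon\}$,
$\beta_2=\{|x-1|=\varepsilon\}$ and $\gamma_1=\{|x|=\varepsilon^{-1}\}$. For
$k\geq3$, take $\beta_k$ to be the unit circle in the corresponding copy of
$\C^*$. Put $x_1=\varepsilon^{\pm1}e^{iu}$ and $x_2=1-\varepsilon e^{iv}$.
Then $(w_1,w_2)$ equals
\begin{align*}
&\bigl(\varepsilon e^{iu}(1-\varepsilon e^{iv}),\
\varepsilon e^{iv}(1-\varepsilon e^{iu})\bigr)&&\text{on }\Tb,\\
&\bigl(\varepsilon^{-1}e^{iu}(1-\varepsilon e^{iv}),\
-e^{i(u+v)}(1-\varepsilon e^{-iu})\bigr)&&\text{on }\Tc.
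\end{align*}
So the two tori are graphs $\rho=b+f(\theta)$ and $\rho=b'+f'(\theta)$.
Here $b$ and $b'$ are constants with $|b-b'|>2$, and $f$ and $f'$ have
$C^1$ norm $O(\varepsilon)$. Let $\chi$ be a fixed bump function on $\R^g$,
equal to one near the origin and supported in the unit ball, and put
\[
F=\chi(\rho-b)f(\theta)+\chi(\rho-b')f'(\theta),\qquad
\kappa'=\sum d(\rho_k-F_k)\wedge d\theta_k .
\]
Fix $\varepsilon$ small. Then $\kappa'$ tames the complex structure, and the
level sets of $\rho-F$ are Lagrangian tori for it. As the level moves along
the segment from $b$ to $b'$, these tori move from $\Tb$ to $\Tc$, and the
factors $\beta_3,\dots,\beta_g$ stay fixed. Let $K\subset S$ be a compact
set containing this isotopy and the support of $F$.

\emph{Planting the model in $M$.} Define $h=|x|^2+|x|^{-2}+|x-1|^{-2}$ on
$Q$, and $h=|x|^2+|x|^{-2}$ on each copy of $\C^*$. This function is
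positive, proper and strictly subharmonic. So $\Phi=\sum h(x_i)$ is a
continuous, proper, strictly plurisubharmonic function on $S$. Choose
$m>\max_K\Phi$, and then $\delta>0$ such that $\delta|\rho|^2<1$ on
$\{\Phi\leq m+2\}$. Define
\[
\Phi'=\begin{cases}
\max(\Phi,\ m+\delta|\rho|^2)&\text{where }\Phi<m+2,\\
\Phi&\text{where }\Phi>m+1.
\end{cases}
\]
The two formulas agree on the overlap. The function $\Phi'$ is continuous
and strictly plurisubharmonic, and it equals $m+\delta|\rho|^2$ near $K$.

For large $\ell>m+2$, the set $\{h\leq\ell\}$ consists of a pair of pants
$P$ and $g-2$ annuli. Embed it in $\Sigma-z$, preserving orientation, so
that the model circles go to the curves with the same names. Extend the
complex structure to $\Sigma$, and extend $dd^ch$ to an area form $\eta$,
of total area $A$ say. Since $h>0$, the compact set $\{\Phi\leq m+2\}$ now
lies in an open subset of $M-V$ on which $\Phi$ is a potential for
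$\hat\eta$. Apply Lemma~\ref{lem:Smooth} to the current
\[
A^{-1}\bigl(\hat\eta+dd^c(\Phi'-\Phi)\bigr).
\]
We obtain a K\"ahler form in the class $\PD[V]$ which is a constant multiple
of $\kappa$ near $K$. Replace it there by the same multiple of $\kappa'$.
This changes it by an exact form, and gives $\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Slide}]
By Lemma~\ref{lem:Isotopy} we may use the complex structure of
Lemma~\ref{lem:Slide}. Let $\omega$ be a Heegaard form for both diagrams,
and put $\omega_t=(1-t)\omega+t\omega'$. These forms tame $\Sym^g(j)$, so
$V$ is symplectic for them, and they vanish on $\Tb$ and $\Tc$. Let $\psi_t$
be the isotopy of Lemma~\ref{lem:Moser}. First follow the family
$(\omega_t,\Tb,\psi_t(\Ta))$ from $t=0$ to $t=1$. Next move $\Tb$ to $\Tc$
by Lemma~\ref{lem:Slide}. Then follow $(\omega_t,\Tc,\psi_t(\Ta))$ back to
$t=0$.

It remains to check that $\Omega_\spinc$ is carried to $\Omega_\spinc$. The
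torus $\Ta$ retraces its steps, so the trace of a path changes only by a
chain in $P$. The handleslide can be performed inside a ball in $Y$ which
contains $P$ and the disks bounded by $\beta_1$, $\beta_2$ and $\gamma_1$.
Outside this ball the vector fields and chains of
Subsection~\ref{subsec:Paths} are unchanged. They therefore define the same
$\SpinC$ structure.
\end{proof}

\section{Stabilization}
\label{sec:Stab}

Let $E=\C/\Z[i]$. The images $\alpha_0$ and $\beta_0$ of the real and
imaginary axes meet at one point $c$. Let $e\in E$ be the image of
$(1+i)/2$, and let $p\neq z$ be a point of the region of $\cH$ which
contains $z$. The stabilization $\cH'$ is the connected sum of $\cH$ and
$(E,\alpha_0,\beta_0)$ at $p$ and $e$. Its tori are
$\Ta'=\Ta\times\alpha_0$ and $\Tb'=\Tb\times\beta_0$.

The regions and periodic domains of $\cH$ and $\cH'$ correspond, so they
satisfy the same admissibility conditions. Their generators correspond under
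$\x\mapsto\x\times c$. This preserves $\SpinC$ structures, because the
stabilization takes place in a ball.

\begin{theorem}
\label{thm:Stab}
Let $\cH$ be strongly admissible for $\spinc$. For suitable monotone
Heegaard forms, almost-complex structures and orientation systems,
$\x\mapsto\x\times c$ is an isomorphism from $C(\cX(\cH,\spinc))$ to
$C(\cX(\cH',\spinc))$.
\end{theorem}

We first embed a large piece of $M\times E$ in the symmetric product for
$\cH'$, where $M=\Sym^g(\Sigma)$. We then show that no relevant strip leaves
this piece.

\subsection{A family of symmetric products}
\label{subsec:Family}
Plumb $\Sigma$ and $E$ at $p$ and $e$, using the equation $xy=t$ in local
coordinates. This gives a family of curves $C_t$ over a small disk $\Delta$.
For $t\neq0$ the curve $C_t$ is the surface of $\cH'$, and $C_0$ is the
nodal curve $\Sigma\cup E$. The complements $\Sigma^\circ$ and $E^\circ$ of
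small disks about $p$ and $e$ lie in every $C_t$. They contain $z$ and all
the attaching circles.

Consider the line bundles $\cL$ of degree $g+1$ on the $C_t$, where for
$t=0$ we require degree $g$ on $\Sigma$ and degree one on $E$. Since the
node separates, they form a smooth, proper family of complex tori over
$\Delta$, with central fibre $\Pic^g(\Sigma)\times\Pic^1(E)$. The family
carries a Poincar\'e bundle, which we trivialize along $z$.
See~\cite[Chapter 9]{BLR} or~\cite[Section 3]{EH}.

Choose an effective divisor $A$ in $(\Sigma^\circ-z)\cup E^\circ$, so large
on both components that $H^1(\cL(A))=0$ for all these $\cL$. The spaces
$H^0(\cL(A))$ and $H^0(\cL(A)|_A)$ form vector bundles $\mathcal E$ and
$\mathcal F$. The restriction map $\mathcal E\to\mathcal F$ has kernel
$H^0(\cL)$ and cokernel $H^1(\cL)$. Let $Z$ be the bundle of lines in
$\mathcal E$. It is a complex manifold with a proper submersion onto
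$\Delta$, whose fibres we call $Z_t$. The restriction map defines a section
of $\cO(1)\otimes\mathcal F$ over $Z$. Its zero set in $Z_t$ is
\[
M_t=\{(\cL,[\sigma])\mid 0\neq\sigma\in H^0(C_t,\cL)\}.
\]
Let $a\colon Z_0\to\Pic^1(E)=E$ be the holomorphic projection.

\begin{lemma}
\label{lem:Family}
For $t\neq0$, the set $M_t$ is cut out transversally in $Z_t$, and equals
$\Sym^{g+1}(C_t)$. The part of $M_0$ on which $a\neq e$ is cut out
transversally in $Z_0$, and the map $(\mathrm{div}(\sigma|_\Sigma),a)$
identifies it with $M\times(E-e)$.
\end{lemma}

\begin{proof}
The cokernel of the linearized equation at $(\cL,[\sigma])$ is the cokernel
of multiplication by $\sigma$,
\[
H^1(C_t,\cO)\longrightarrow H^1(C_t,\cL);
\]
see~\cite[Chapter IV]{ACGH}. On a smooth curve this map is onto, because
$\cL/\sigma\cO$ has finite support. This proves the first assertion.

For the second, suppose $\cL|_E=\cO(y)$ with $y\neq e$. The kernel of
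$\cL\to\cL|_\Sigma$ is the line bundle $\cO(y-e)$ on $E$, which has no
cohomology. So $H^i(C_0,\cL)=H^i(\Sigma,\cL|_\Sigma)$ for $i=0,1$. The case
$i=0$ shows that the stated holomorphic map is defined and bijective. The
case $i=1$ reduces transversality to the smooth curve $\Sigma$, since
$H^1(C_0,\cO)\to H^1(\Sigma,\cO)$ is onto.
\end{proof}

Choose round open disks $B'\Subset B$ centered at $e$, with $\overline B$
disjoint from $\alpha_0\cup\beta_0$, and put
\[
W=M\times(E-B')\subset M_0 .
\]
Let $N$ be a small neighborhood of $\Ta'\cup\Tb'$ in
$\Sym^g(\Sigma^\circ)\times E^\circ$, whose closure misses the diagonal,
$V\times E$ and $M\times\overline B$. Sending a divisor to its line bundle
and canonical section embeds $N\times\Delta$ holomorphically in $Z$, with
$N\times\{t\}$ open in $M_t$.

By Lemma~\ref{lem:Family}, the union of the $M_t$ is a manifold near the
compact set $W$, and $t$ is a submersion there. Lift the coordinate vector
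fields of $\Delta$ to $Z$, so that they are tangent to this manifold near
$W$ and are the obvious lifts on $N\times\Delta$. After shrinking $\Delta$,
we obtain a smooth trivialization $Z\cong Z_0\times\Delta$ which extends the
embedding of $N\times\Delta$ and carries $W\times\{t\}$ into $M_t$.

We can thus regard $W$ as a submanifold with boundary, of codimension zero,
in every $M_t$. The induced complex structures on $W$ converge smoothly to
the product structure as $t\to0$, and they are equal to it on $N$. We use
the trivialization to extend $a$ to a smooth map $Z\to E$.

Finally, evaluation $\sigma\mapsto\sigma(z)$ is a section of $\cO(1)$ over
$Z$. It has no zeros on $N\times\Delta$. Its divisor on $M_t$ is
$z+\Sym^g(C_t)$ for $t\neq0$, and its divisor on $W\subset M_0$ is
$(V\times E)\cap W$. So for a strip in $W$, the number $n_z$ is the same
whether it is computed in $M_t$ or in $M\times E$.

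\subsection{Almost-complex structures}
Let $\omega$ be a Heegaard form for a $\frac12$-balanced form $\eta$ on
$\Sigma$. Fix an area form $\eta_E$ on $E$ with small total area. For
$t\neq0$, choose an area form on $C_t$ which gives each region the same area
as $\eta$ does, and which agrees with $\eta$ and $\eta_E$ on a fixed
neighborhood of the attaching circles. It is $\frac12$-balanced. Taking $N$
small enough, we can choose Heegaard forms $\omega_t$ on $M_t$ for these
area forms, with $\omega_t=\omega+\eta_E$ near $\overline N$.

By Theorem~\ref{thm:Floer}(1), there is a regular path $J$ on $M$ which
equals $\Sym^g(j)$ outside a small neighborhood of $\Ta\cap\Tb$. Choose tame
paths $J^y$ with the same support condition, depending smoothly on $y\in E$.
We require that $J^y=J$ for $y$ near $c$, and that $J^y=\Sym^g(j)$ for $y$
outside a small disk about $c$. Define a path $J'$ on $M\times E$ by
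\[
J'(\x,y)=J^y(\x)\oplus i .
\]
We choose the supports so small that $J'$ is the product complex structure
outside a compact subset of $N$, and near $V_q\times E$ for some
$q\in\Sigma^\circ$ in each region, including $q=z$.

Let $J'_t$ be the path on $M_t$ which equals $J'$ on $N$, and equals the
complex structure of $M_t$ elsewhere. It is tamed by $\omega_t$. By
positivity of intersections, its holomorphic strips have non-negative
domains.

\subsection{Confinement}
We use Bishop's theorem in the following
form~\cite{Bishop}, \cite[Sections 15--16]{Chirka}. A \emph{positive chain}
in a complex manifold is a locally finite sum of closed, irreducible
analytic curves, with positive integer coefficients. A sequence of positive
chains $\Gamma_k$ of bounded area has a subsequence which converges, as
currents, to a positive chain $\Gamma$. Every limit of points on the chains
of this subsequence lies on $\Gamma$.

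\begin{lemma}
\label{lem:Confine}
For all sufficiently small $t\neq0$, every $J'_t$-holomorphic strip in
$\Omega_\spinc$ of index at most one is contained in $W$.
\end{lemma}

\begin{proof}
Suppose instead that $u_k$ are such strips in $M_{t_k}$, none contained in
$W$, with $t_k\to0$. By monotonicity and~\eqref{eq:Area}, their domains have
bounded area. The domains are non-negative, so only finitely many occur. We
may therefore assume that all the $u_k$ have the same endpoints and the same
domain.

\emph{An area bound.} Let $\Theta$ be the class of the product principal
polarization of $\Pic^g(\Sigma)\times\Pic^1(E)$. For large $\ell$, the class
$c_1(\cO(1))+\ell\Theta$ on $Z_0$ contains a K\"ahler form $\varpi$. Extend
it to $Z$ by the trivialization. It tames the complex structure of $Z_t$,
uniformly for small $t$.

The form $\varpi$ is exact on $\Ta'$ and on $\Tb'$. Indeed, $\cO(1)$ has a
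nowhere vanishing section there, and $\Theta$ is the intersection form,
which vanishes on disjoint curves. Since the tori meet transversally, there
is a compactly supported one-form $\lambda$ on $N$ such that
$\varpi-d\lambda$ vanishes on both. For a large constant $K$, independent of
$t$, the closed form
\[
\tau_t=\varpi-d\lambda+K\omega_t
\]
on $M_t$ tames $J'_t$ on $N$. Outside $N$ it is at least $\varpi$ on every
complex line.

We claim that $\tau_{t_k}(u_k)$ is independent of $k$. The term
$\omega_{t_k}(u_k)$ depends only on the domain. The domain also determines
the two boundary arcs up to homotopy in the tori. So the values of
$\varpi-d\lambda$ on $u_k$ and $u_l$ differ by the value of $\varpi$ on a
sphere in $Z$, formed from the two strips and a homotopy between their
boundaries. On this sphere $\Theta$ vanishes, since it is pulled back from a
torus, and $c_1(\cO(1))$ takes the value $n_z(u_k)-n_z(u_l)=0$. This proves
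the claim. Hence the parts of the $u_k$ outside $N$ have bounded area.

\emph{The limit.} The open set $a^{-1}(B)\subset Z$ is disjoint from
$N\times\Delta$. So the part of $u_k$ over $B$ is holomorphic for the
complex structure of $Z$. It maps properly to $a^{-1}(B)$, because the
boundary and the ends of the strip lie over $\alpha_0\cup\beta_0$. Its image
is therefore a positive chain $\Gamma_k$. These chains have bounded area,
so a subsequence converges to a positive chain
$\Gamma\subset Z_0\cap a^{-1}(B)$.

The map $a\circ u_k$ lifts to $\C$ with boundary in the contractible set
$\R\cup i\R$. So it has degree zero over $B$, and $\int_{\Gamma_k}a^*\nu=0$
for every two-form $\nu$ with compact support in $B$. It follows that
$\int_\Gamma a^*\nu=0$. Since $a$ is holomorphic on $Z_0$, it must be
constant on each component of $\Gamma$. Thus $a(\Gamma)$ is countable.

On the other hand, $u_k$ starts in $W$ and leaves it. So the connected set
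$a(u_k)$ meets $\partial B'$, and it has $c$ in its closure. It therefore
meets every circle about $e$ in $B-\overline{B'}$. By compactness,
$a(\Gamma)$ also meets every such circle. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stab}]
The form $\omega+\eta_E$, the hypersurface $V\times E$ and the tori $\Tb'$
and $\Ta'$ make $M\times E$ a monotone configuration. The projection to $E$
is $J'$-holomorphic. A holomorphic strip in $E$ with boundary on $\alpha_0$
and $\beta_0$ has zero area, so it is constant. Hence the $J'$-holomorphic
strips are exactly the products $u\times c$, where $u$ is a $J$-holomorphic
strip in $M$. The linearized operator at $u\times c$ is the direct sum of
that at $u$ and an invertible operator. So $J'$ is regular, and $u$ and
$u\times c$ have the same index and the same determinant line.

The paths $J'_t|_W$ converge smoothly to $J'|_W$. Extend them over
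$M\times B'$ so that they converge to $J'$ on all of $M\times E$. By
Theorem~\ref{thm:Floer}(3), for small $t$ the extension is regular, and its
strips of index one correspond to the strips $u\times c$. They are close to
$M\times\{c\}$, so they lie in $W$. By Lemma~\ref{lem:Confine}, these are
all the $J'_t$-holomorphic strips of index one in $M_t$, and $J'_t$ is
regular.

We now have a bijection between the strips counted by the two
differentials. Corresponding strips have the same class in $G$, since this
is read off from their boundaries. They have the same $n_z$, by the end of
Subsection~\ref{subsec:Family}. They have the same sign if we give $\cH$ the
orientation system pulled back from $\cH'$ under $u\mapsto u\times c$. The
two differentials therefore agree.
\end{proof}

\section{Conclusion: topological invariance}
\label{sec:Conclusion}

We can now prove the chain-level form of Theorem~\ref{thm:Main}. Recall that
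$G=H_2(Y)$ for every diagram.

\begin{theorem}
\label{thm:Invariance}
The manifold $Y$ has a pointed Heegaard diagram which is strongly admissible
for $\spinc$. Let $\cH_1$ and $\cH_2$ be pointed Heegaard diagrams for $Y$,
each with any complex structure and any regular nearly symmetric path.
\begin{enumerate}
\item If both are strongly admissible for $\spinc$, then
$C(\cH_1,\spinc)\simeq C(\cH_2,\spinc)$ over $\Lambda$.
\item If both are weakly admissible for $\spinc$, then
$C(\cH_1,\spinc)\simeq C(\cH_2,\spinc)$ over $\widehat\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:Admissible}.

Suppose first that the diagrams have the same splitting and the same
basepoint, and that $r\in R(\cH_1)\cap R(\cH_2)$. They differ by pointed
isotopies and handleslides. By Lemma~\ref{lem:Isotopy} and
Theorem~\ref{thm:Slide}, any $r$-balanced configurations for them are joined
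by a deformation. The intermediate diagrams need not be admissible. By
Proposition~\ref{prop:Deform} and Lemmas~\ref{lem:NoDisks}
and~\ref{lem:Nearly}, the complexes are equivalent over $\widehat\Lambda$,
and over $\Lambda$ if $r=\frac12$.

For (1), this case and Theorem~\ref{thm:Stab} allow us to stabilize both
diagrams as often as we like. By the Reidemeister--Singer theorem we may
then assume that the splittings are isotopic. An ambient isotopy of $Y$
identifies the splittings and the basepoints, and it acts trivially on
$\SpinC$ structures and on homology. So we are back in the first case.

For (2), fix a splitting and a basepoint. For each $r\in\R$,
Lemma~\ref{lem:Admissible}(3) gives a diagram $\cH$ with $r\in R(\cH)$. By
the first case, the equivalence class of its complex over $\widehat\Lambda$
depends only on $r$. Since $R(\cH)$ is open, this class is a locally
constant function of $r$, and so it is constant. Thus the complex of any
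weakly admissible diagram is equivalent to that of a strongly admissible
one, and (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Theorem~\ref{thm:Invariance} gives a chain homotopy equivalence for one
pair of orientation systems. Twisting both by the same character of $G$
matches all the classes of orientation systems. The equivalence survives
every change of coefficients in Section~\ref{sec:Groups}. It therefore
induces $\Z[U]$-linear isomorphisms on $\HFa$, $HF^-$, $HF^\infty$ and
$HF^+$, which preserve relative gradings and commute with the long exact
sequences relating these groups. It also induces a map between the
sequences~\eqref{eq:Action}, so these isomorphisms commute with the action
of $H_1(Y;\Z)/\Tors$. The statement for $\HFred$ follows from the statement
for $HF^+$. For $\HFa$ and $HF^+$, part (2) shows that weak admissibility
suffices.
\end{proof}

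\begin{thebibliography}{99}

\bibitem{AM} M.~Abouzaid and C.~Manolescu.
Canonical orientations in Heegaard Floer theory. arXiv:2510.20062.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris.
\emph{Geometry of algebraic curves, Vol.~I}. Springer, 1985.

\bibitem{Auroux} D.~Auroux.
Fukaya categories and bordered Heegaard-Floer homology. arXiv:1003.2962.

\bibitem{Bishop} E.~Bishop.
Conditions for the analyticity of certain sets.
\emph{Michigan Math. J.}, 11:289--304, 1964.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\emph{N\'eron models}. Springer, 1990.

\bibitem{Chirka} E.~M. Chirka.
\emph{Complex analytic sets}. Kluwer, 1989.

\bibitem{CM} K.~Cieliebak and K.~Mohnke.
Symplectic hypersurfaces and transversality in Gromov--Witten theory.
\emph{J. Symplectic Geom.}, 5:281--356, 2007.

\bibitem{DS} J.~Duval and N.~Sibony.
Polynomial convexity, rational convexity, and currents.
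\emph{Duke Math. J.}, 79:487--513, 1995.

\bibitem{EH} D.~Eisenbud and J.~Harris.
Limit linear series: basic theory.
\emph{Invent. Math.}, 85:337--371, 1986.

\bibitem{Floer} A.~Floer.
Morse theory for Lagrangian intersections.
\emph{J. Differential Geom.}, 28:513--547, 1988.

\bibitem{FHS} A.~Floer, H.~Hofer, and D.~Salamon.
Transversality in elliptic Morse theory for the symplectic action.
\emph{Duke Math. J.}, 80:251--292, 1995.

\bibitem{FOOO} K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono.
\emph{Lagrangian intersection Floer theory: anomaly and obstruction}.
AMS/International Press, 2009.

\bibitem{GH} B.~H. Gross and J.~Harris.
Real algebraic curves.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 14:157--182, 1981.

\bibitem{Johannson} K.~Johannson.
\emph{Topology and combinatorics of 3-manifolds}.
Lecture Notes in Math. 1599. Springer, 1995.

\bibitem{JTZ} A.~Juh\'asz, D.~P. Thurston, and I.~Zemke.
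Naturality and mapping class groups in Heegaard Floer homology.
\emph{Mem. Amer. Math. Soc.}, 273, 2021.

\bibitem{Lekili} Y.~Lekili.
Heegaard Floer homology of broken fibrations over the circle.
\emph{Adv. Math.}, 244:268--302, 2013.

\bibitem{LP} Y.~Lekili and A.~Polishchuk.
Homological mirror symmetry for higher-dimensional pairs of pants.
\emph{Compos. Math.}, 156:1310--1347, 2020.

\bibitem{Lipshitz} R.~Lipshitz.
A cylindrical reformulation of Heegaard Floer homology.
\emph{Geom. Topol.}, 10:955--1096, 2006.

\bibitem{Macdonald} I.~G. Macdonald.
Symmetric products of an algebraic curve.
\emph{Topology}, 1:319--343, 1962.

\bibitem{Oh} Y.-G. Oh.
Floer cohomology of Lagrangian intersections and pseudo-holomorphic
disks,~I. \emph{Comm. Pure Appl. Math.}, 46:949--993, 1993.
Addendum, 48:1299--1302, 1995.

\bibitem{OSS} P.~Ozsv\'ath, A.~I. Stipsicz, and Z.~Szab\'o.
Combinatorial Heegaard Floer homology and nice Heegaard diagrams.
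\emph{Adv. Math.}, 231:102--171, 2012.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o.
Holomorphic disks and topological invariants for closed three-manifolds.
\emph{Ann. of Math.}, 159:1027--1158, 2004.

\bibitem{Perutz} T.~Perutz.
Hamiltonian handleslides for Heegaard Floer homology.
In \emph{Proceedings of G\"okova Geometry-Topology Conference 2007},
pages 15--35, 2008. arXiv:0801.0564.

\bibitem{Reidemeister} K.~Reidemeister.
Zur dreidimensionalen Topologie.
\emph{Abh. Math. Sem. Univ. Hamburg}, 9:189--194, 1933.

\bibitem{Seidel} P.~Seidel.
\emph{Fukaya categories and Picard--Lefschetz theory}.
European Mathematical Society, 2008.

\bibitem{Singer} J.~Singer.
Three-dimensional manifolds and their Heegaard diagrams.
\emph{Trans. Amer. Math. Soc.}, 35:88--111, 1933.

\bibitem{Turaev1} V.~Turaev.
Euler structures, nonsingular vector fields, and torsions of Reidemeister
type. \emph{Math. USSR-Izv.}, 34:627--662, 1990.

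\bibitem{Turaev2} V.~Turaev.
Torsion invariants of $\SpinC$-structures on 3-manifolds.
\emph{Math. Res. Lett.}, 4:679--695, 1997.

\bibitem{Varouchas} J.~Varouchas.
Stabilit\'e de la classe des vari\'et\'es k\"ahl\'eriennes par certains
morphismes propres. \emph{Invent. Math.}, 77:117--127, 1984.

\end{thebibliography}

\end{document}
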